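\documentclass[11pt]{amsart}
\usepackage[margin=1.3in]{geometry}
\usepackage{amssymb,mathtools,hyperref}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem{remark}[thm]{Remark}

\def\<{\langle}
\def\>{\rangle}
\def\CC{\mathbb{C}}
\def\ZZ{\mathbb{Z}}
\def\PP{\mathbb{P}}
\def\Aff{\mathbb{A}}
\def\cA{\mathcal{A}}
\def\cE{\mathcal{E}}
\def\cM{\mathcal{M}}
\def\cN{\mathcal{N}}
\def\cO{\mathcal{O}}
\def\cX{\mathcal{X}}
\def\cY{\mathcal{Y}}
\def\fg{\mathfrak{g}}
\def\ft{\mathfrak{t}}
\def\fu{\mathfrak{u}}
\def\bk{\mathbf{k}}
\def\tr{\mathrm{tr}}
\def\sym{\mathrm{sym}}
\def\Gr{\mathrm{Gr}}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ad}{Ad}

\title{Root system chip-firing and Hitchin fibers}
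\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Galashin, Hopkins, McConville, and Postnikov introduced two confluent \emph{interval-firing} processes on the weight lattice of a root system, and asked whether these processes and their \emph{Ehrhart-like polynomials} have a meaning in representation theory or algebraic geometry. We give them a geometric meaning in every type. The irreducible components of a split Hitchin fiber for $\cO(k)$-twisted Higgs bundles on the projective line are indexed by weights. We prove that the generic splitting type on the component indexed by $\mu$ is given by the truncated stabilization of~$\mu$. Hence the Ehrhart-like polynomials count components with a given generic splitting type. More generally, we use interval-firing to find the generic splitting type on every component of every generically regular semisimple Hitchin fiber over $\PP^1$. We deduce that rigid bundles are dense in the semistable locus of each such fiber.
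\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Chip-firing, as studied by Bj\"orner, Lov\'asz, and Shor~\cite{BLS}, is a game in which chips are moved along the edges of a graph according to a local rule. Its basic feature is \emph{confluence}: the final position does not depend on the order of the moves. Motivated by a labeled version of this game~\cite{HMP}, Galashin, Hopkins, McConville, and Postnikov~\cite{GHMP} defined similar games on the weight lattice $P$ of an irreducible root system $\Phi$. Fix an integer $k\geq 0$. In \emph{truncated interval-firing}, a weight $\mu$ may be replaced by $\mu+\alpha$, for a positive root $\alpha$, provided that
\[-k\leq \<\mu,\alpha^\vee\>\leq k-1.\]
In \emph{symmetric interval-firing} the value $-k-1$ is allowed as well.

It is shown in~\cite{GHMP} that both processes terminate and are confluent, and that their stable points can be labeled by weights in a way that is uniform in $k$. This gives \emph{stabilization maps} $s^{\tr}_k,s^{\sym}_k\colon P\to P$, which send a weight to the label of its stable point. The sizes of their fibers,
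\[L^{\tr}_\lambda(k)\coloneqq\#(s^{\tr}_k)^{-1}(\lambda),\qquad L^{\sym}_\lambda(k)\coloneqq\#(s^{\sym}_k)^{-1}(\lambda),\]
are called the \emph{Ehrhart-like polynomials}. The authors of~\cite{GHMP} expected these counts to reflect something in the representation theory or algebraic geometry of $\Phi$, and posed the problem of finding out what; see~\cite[\S1 and \S16]{GHMP}. We show that interval-firing describes the singular fibers of the Hitchin system~\cite{Hitchin} on the projective line.

Let $G$ be the complex adjoint group whose \emph{coroots} are the elements of $\Phi$. Every $G$-bundle on $\PP^1$ is isomorphic to a split bundle $\cE_\lambda$, where $\lambda\in P$ is determined up to the Weyl group $W$. If the bundle comes with a flag at $\infty$, then $\lambda$ is determined exactly, and we call it the \emph{type}. For $k\geq1$, a \emph{Higgs bundle} is a $G$-bundle $\cE$ together with a section $\varphi$ of $\ad\cE\otimes\cO(k)$. The \emph{Hitchin fiber} $\cM_a$ consists of the Higgs bundles for which the invariant polynomials of $\varphi$ take prescribed values $a$. We impose no stability condition.

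We always assume that $a$ is generically regular semisimple, and we choose the coordinate $z$ so that $\varphi(\infty)$ is conjugate to a regular element $s$ of a Cartan subalgebra~$\ft$. Diagonalizing $\varphi(\infty)$ provides a flag at $\infty$. Thus each point of $\cM_a$ has a type, and each irreducible component of $\cM_a$ has a \emph{generic type}. We say that $a$ is \emph{split} if it is the list of invariants of a $\ft$-valued polynomial $sz^k+\cdots$. In Type A this means that the spectral curve is a union of graphs of polynomials. The following is our first main result, proved in \S\ref{sec:split}.

\begin{thm}\label{thm:split}
Let $k\geq1$ and let $a$ be split. The irreducible components of $\cM_a$ are naturally indexed by the weights $\mu\in P$, and the generic type on the component indexed by $\mu$ is $s^{\tr}_k(\mu)$. Consequently:
\begin{itemize}
\item for $\lambda\in P$, exactly $L^{\tr}_\lambda(k)$ components have generic type $\lambda$;
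\item for dominant $\lambda$, exactly $[W:W_I]\,L^{\sym}_\lambda(k)$ components have generic underlying bundle $\cE_\lambda$, where $I=\{i\colon\<\lambda,\alpha_i^\vee\>\leq1\}$.
\end{itemize}
\end{thm}

The other fibers are governed by the same process. Analytic continuation of the eigenvalues of $\varphi$ defines a monodromy group $W_a\subseteq W$. Let $\Lambda_a\subseteq P$ be the lattice generated by the vectors $\nu-w\nu$ with $\nu\in P$ and $w\in W_a$. By work of Ng\^o~\cite[\S4.10]{Ngo}, the group $P/\Lambda_a$ controls the components of $\cM_a$. Types are partially ordered by specialization (this is a Bruhat order), the more generic type being the smaller. Our second main result, proved in \S\ref{sec:general}, is the following.

\begin{thm}\label{thm:general}
Let $k\geq1$ and let $a$ be generically regular semisimple. The irreducible components of $\cM_a$ are naturally indexed by the cosets in $P/\Lambda_a$, and the generic type on the component indexed by $\mu+\Lambda_a$ is the least element of the set $s^{\tr}_k(\mu+\Lambda_a)$.
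\end{thm}

This has a consequence whose statement does not involve firing. A $G$-bundle on $\PP^1$ is \emph{rigid} if $H^1(\ad\cE)=0$. There is one rigid bundle in each topological class, and in the trivial class it is the trivial bundle. We prove the following in \S\ref{sec:semistable}.

\begin{thm}\label{thm:rigid}
Let $k\geq1$ and let $a$ be generically regular semisimple. If an irreducible component of $\cM_a$ contains a semistable Higgs bundle, then its generic underlying bundle is rigid.
\end{thm}

Let us compare these results with earlier work. The model for Theorem~\ref{thm:rigid} is Beauville's theorem~\cite{Beauville} that a general line bundle of degree $g-1$ and semistable multidegree on a nodal curve has no sections. Our theorem concerns only spectral data over $\PP^1$, but it allows any simple group and does not restrict the singularities. For $GL_n$ and nodal spectral curves, Izosimov~\cite{Izosimov} described the components of the locus where the bundle is trivial in terms of lattice points of graphical zonotopes. Mauri, Migliorini, and Pagaria~\cite{MMP} count components of Hitchin fibers by such lattice points as well. When $k=1$, the locus where the bundle is trivial is a fiber of a Mishchenko--Fomenko system, and its components were investigated by Crooks and R\"oser~\cite{CR}. Splitting types for smooth spectral curves in Type A are studied by Larson and Vemulapalli~\cite{LV}.

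Split Hitchin fibers are global versions of unramified affine Springer fibers. The cells and polytopes that we use to index their components come from that theory~\cite{KL,GKM,Chen}. Boixeda Alvarez~\cite{BA} found the torus fixed points on the components of an equivalued affine Springer fiber in the Type A affine flag variety; our Proposition~\ref{prop:fixed} is a statement of the same kind. The new point of the present paper is the determination of the generic type on all components, and its identification with stabilization.

We answer only one of the broad questions raised in~\cite{GHMP}. We do not derive positivity of the coefficients from the geometry (for the symmetric polynomials, positivity is a theorem of Hopkins and Postnikov~\cite{HP}), and we do not explain the suggested link with freeness of the Shi and Catalan arrangements.

Here is the plan of the paper. Part~\ref{part:one} is about bundles without Higgs fields. We show that $s^{\tr}_k(\mu)$ is the least type in a permutohedron centered at $\mu$, and that it is the type of a general Hecke modification of $\cE_\mu$ (Theorem~\ref{thm:hecke}). In Part~\ref{part:two} we show that every lattice point of this permutohedron is realized on the corresponding component of a split Hitchin fiber. We then treat the other fibers by degenerating them to a split one.

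\part{Stabilization as a generic splitting type}\label{part:one}

\section{Background on root systems and interval-firing}

We follow the notation of~\cite{GHMP}; for root systems see~\cite{Bourbaki}. Thus $\Phi$ is an irreducible root system of rank $n$ in a Euclidean space $V$, with positive roots $\Phi^+$, simple roots $\alpha_i$, simple reflections $s_i$, fundamental weights $\omega_i$, and root lattice $Q$. We set $N\coloneqq\#\Phi^+$ and $\rho\coloneqq\sum_i\omega_i$, and write $Q_{\geq0}$ for the monoid generated by the simple roots. For a dominant weight $\nu$, let $\Pi(\nu)$ be the convex hull of $W\nu$, and let $\Pi^Q(\nu)\coloneqq\Pi(\nu)\cap(Q+\nu)$. This is the set of weights of the irreducible representation with highest weight $\nu$ of the Lie algebra with root system $\Phi$.

In Part~\ref{part:one} we allow the parameter to be a $W$-invariant function $\bk\colon\Phi\to\ZZ_{\geq0}$. It is \emph{good} if it is identically zero or is positive on the roots of minimal length. The truncated firing moves are
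\[\mu\to\mu+\alpha\quad\text{for $\alpha\in\Phi^+$ with $-\bk(\alpha)\leq\<\mu,\alpha^\vee\>\leq\bk(\alpha)-1$}.\]
Set $\rho_\bk\coloneqq\sum_i\bk(\alpha_i)\omega_i$ and $Z_\bk\coloneqq\Pi^Q(\rho_\bk)$. Since $-\rho_\bk\in W\rho_\bk$, we have
\begin{equation}\label{eq:cones}
Z_\bk=-Z_\bk=\bigcap_{w\in W}w(-\rho_\bk+Q_{\geq0}).
\end{equation}
For a constant parameter $k$, the Weyl character formula says that the character with highest weight $k\rho$ is $e^{-k\rho}\prod_{\alpha\in\Phi^+}(1+e^\alpha+\dots+e^{k\alpha})$. Therefore
\begin{equation}\label{eq:subsetsums}
Z_k=\Big\{-k\rho+\sum_{\alpha\in\Phi^+}n_\alpha\alpha\colon n_\alpha\in\{0,1,\dots,k\}\Big\}.
\end{equation}

For $\lambda\in P$, let $w_\lambda$ be the shortest element of $W$ such that $w_\lambda^{-1}\lambda$ is dominant, and put $\eta_\bk(\lambda)\coloneqq\lambda+w_\lambda\rho_\bk$. By definition, $s^{\tr}_\bk(\mu)=\lambda$ when truncated firing from $\mu$ ends at $\eta_\bk(\lambda)$, and likewise for $s^{\sym}_\bk$. We will use the following facts.

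\begin{prop}[\cite{GHMP}]\label{prop:ghmp}
Let $\bk$ be good.
\begin{enumerate}
\item Truncated firing terminates. The map $\eta_\bk$ is a bijection from $P$ onto the set of its stable points.
\item If a line parallel to a root $\alpha$ meets $Z_\bk$, then the values of $\<\cdot,\alpha^\vee\>$ on the intersection are $-r,-r+2,\dots,r$ for some $r\geq\bk(\alpha)$.
\item If $\lambda$ is dominant and $I=\{i\colon\<\lambda,\alpha_i^\vee\>\leq1\}$, then
\[\sum_{\lambda'\in W\lambda}L^{\tr}_{\lambda'}(\bk)=[W:W_I]\,L^{\sym}_\lambda(\bk).\]
\end{enumerate}
\end{prop}
\begin{proof}
All references are to~\cite{GHMP}. Part (1) is Propositions~4.3 and~6.3 together with Lemma~11.1. Part (2) is Lemma~7.2 together with the traverse length formula, Theorem~7.6. For (3), Corollary~15.2 gives $s^{\sym}_\bk=s^{\sym}_0\circ s^{\tr}_\bk$, and $s^{\sym}_0$ preserves $W$-orbits. So the left side equals $\#(s^{\sym}_\bk)^{-1}(W\lambda)$. By Proposition~6.5 and Lemma~6.6, exactly $[W:W_I]$ points of $W\lambda$ have nonempty fibers. These fibers are $W$-translates of one another by the proof of Theorem~9.1.
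\end{proof}

\section{Background on bundles on the projective line}

Let $T\subseteq G$ be a maximal torus, with Lie algebra $\ft\subseteq\fg$. Its cocharacter lattice is~$P$, and the roots of $G$ are the $\alpha^\vee$ for $\alpha\in\Phi$. Let $u_\alpha(c)=\exp(ce_\alpha)$ be the root subgroup belonging to $\alpha^\vee$, for a Chevalley basis $(e_\alpha)$. For $w\in W$, let $B_w=TU_w$ be the Borel subgroup containing the $u_\alpha$ with $\alpha\in w\Phi^+$, and let $\fu_w$ be the Lie algebra of its unipotent radical $U_w$. Let $B^-$ be the Borel subgroup opposite to $B_1$.

A \emph{framed bundle} is a $G$-bundle $\cE$ on $\PP^1$ with a point $e$ in its fiber at $\infty$. The affine Grassmannian $\Gr\coloneqq G((z))/G[[z]]$ parametrizes $G$-bundles trivialized away from $0$, so each of its points gives a framed bundle. Our convention is that for the point $gG[[z]]$ and a representation $M$, the sections of the associated vector bundle near $0$ form the lattice $gM[[z]]$. Let $(\cE_\lambda,e_\lambda)$ be the framed bundle given by $z^{-\lambda}$. It is induced from a $T$-bundle, and its associated vector bundles are $\bigoplus_\chi M_\chi\otimes\cO(\<\lambda,\chi\>)$, where the $M_\chi$ are the weight spaces.

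\begin{definition}
A framed bundle $(\cE,e)$ has \emph{type} $\lambda$ if there is an isomorphism $\cE\to\cE_\lambda$ which carries $e$ into $e_\lambda B^-$.
\end{definition}

Let $I^-\coloneqq\{g\in G[z^{-1}]\colon g(\infty)\in B^-\}$. The points of $\Gr$ of type $\lambda$ form the $I^-$-orbit of $z^{-\lambda}$. We use the standard properties of this Birkhoff stratification (see~\cite[Chapter~8]{PS}). Every framed bundle has exactly one type. There is a partial order $\preceq$ on $P$, the \emph{Bruhat order}, in which every element has finitely many predecessors, such that in any algebraic family of framed bundles the members of type $\preceq\lambda$ form an open set. Hence among the types occurring in an \emph{irreducible} family there is a least one, and it occurs on a dense open set. This is the \emph{generic type} of the family.

A matrix computation in $SL_2$ shows that for $\beta\in\Phi$ and $c\neq0$,
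\begin{equation}\label{eq:sl2}
u_\beta(c/z)\,G[[z]]=u_{-\beta}(z/c)\,z^{-\beta}\,G[[z]].
\end{equation}
In particular $c\mapsto u_\beta(c/z)G[[z]]$ extends to a map $\PP^1\to\Gr$ which sends $\infty$ to $z^{-\beta}$.

\begin{lemma}\label{lem:line}
Let $\lambda\in P$ and $\alpha\in\Phi^+$. The point of $\lambda+\ZZ\alpha$ at which $\<\cdot,\alpha^\vee\>\in\{0,1\}$ is the least element of $\lambda+\ZZ\alpha$ in the Bruhat order.
\end{lemma}
\begin{proof}
Let $\beta\in\Phi$ and $m\coloneqq\<\lambda,\beta^\vee\>$. Suppose that $m\leq-2$, or that $m=-1$ and $\beta$ is positive. It is enough to show that $\lambda+\beta\preceq\lambda$. Consider the family $z^{-\lambda}u_\beta(c/z)G[[z]]$ with $c\in\CC$. At $c=0$ it has type $\lambda$. For $c\neq0$, by~\eqref{eq:sl2}, it equals $u_{-\beta}(z^{m+1}/c)\,z^{-\lambda-\beta}G[[z]]$. The first factor belongs to $I^-$, so the generic type of the family is $\lambda+\beta$.
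\end{proof}

A reduction of $(\cE,e)$ to $B_w$ is \emph{framed} if it contains $e$. Its \emph{degree} is the weight $d\in P$ such that each character $\chi$ of $B_w$ gives the line bundle $\cO(\<d,\chi\>)$.

\begin{lemma}\label{lem:reduction}
Suppose that $(\cE,e)$ has type $\lambda$ and admits a framed $B_w$-reduction of degree $d$.
\begin{enumerate}
\item We have $\lambda\in d+wQ_{\geq0}$.
\item If $w^{-1}d$ is dominant, then the framed $B_w$-bundle is induced from a framed $T$-bundle. In particular $\lambda=d$.
\end{enumerate}
\end{lemma}
\begin{proof}
For (1), we may assume that $\cE=\cE_\lambda$ and $e=e_\lambda b$ with $b\in B^-$. Let $\chi$ be a character of $T$ which is dominant for $B_w$, and let $v$ be a $B_w$-highest vector of weight $\chi$ in an irreducible representation $M$. The reduction gives a line subbundle $\cO(\<d,\chi\>)$ of the associated vector bundle, whose fiber at $\infty$ is spanned by $bv$. Since $b\in B^-$, the vector $bv$ has a nonzero component in the line $M_\chi$. Projecting to this component gives a nonzero map $\cO(\<d,\chi\>)\to\cO(\<\lambda,\chi\>)$, so $\<\lambda-d,\chi\>\geq0$. Also $\lambda-d\in Q$, because both weights represent the topological class of $\cE$ in $\pi_1(G)=P/Q$. This proves~(1).

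For (2), framed $B_w$-bundles of degree $d$ are classified by $H^1$ of the sheaf of sections of $U_w$, twisted by the $T$-bundle of degree $d$, which equal $1$ at $\infty$. This sheaf has a central filtration with quotients $\cO(\<d,\beta^\vee\>-1)$ for $\beta\in w\Phi^+$. All of these have vanishing $H^1$.
\end{proof}

\section{Hecke modifications and stabilization}

Let $S_\bk\subseteq\Gr$ be the closure of the $G[[z]]$-orbit of $z^{\rho_\bk}$. This Schubert variety is irreducible, it contains $z^\zeta$ for every $\zeta\in Z_\bk$, and for each $w\in W$ the $U_w[[z]]$-orbit of $z^{w\rho_\bk}$ is a dense open subset of it; see~\cite[\S\S2--3]{MV}. The translate $z^{-\mu}S_\bk$ parametrizes the Hecke modifications of $\cE_\mu$ at $0$ which are bounded by $\rho_\bk$.

\begin{thm}\label{thm:hecke}
Let $\bk$ be good and let $\mu\in P$. The set $\mu+Z_\bk$ has a least element in the Bruhat order. This element is the generic type of $z^{-\mu}S_\bk$, and it equals $s^{\tr}_\bk(\mu)$.
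\end{thm}
\begin{proof}
Let $g(\mu)$ be the generic type of $z^{-\mu}S_\bk$. For every $w$, a general point of this variety lies in the $U_w((z))$-orbit of $z^{-\mu+w\rho_\bk}$, and so has a framed $B_w$-reduction of degree $\mu-w\rho_\bk$. Lemma~\ref{lem:reduction}(1) and~\eqref{eq:cones} give $g(\mu)\in\mu+Z_\bk$. Every element of $\mu+Z_\bk$ occurs as a type in the family. So $g(\mu)$ is the least element of $\mu+Z_\bk$.

Next we show that $g$ is unchanged by a firing move $\mu\to\mu+\alpha$. Put $m\coloneqq\<\mu,\alpha^\vee\>$. A coset $\ell$ of $\ZZ\alpha$ meets $\mu+Z_\bk$ if and only if it meets $\mu+\alpha+Z_\bk$. If it does, then by Proposition~\ref{prop:ghmp}(2) the values of $\<\cdot,\alpha^\vee\>$ on the two intersections run, in steps of two, through
\[[m-r,\;m+r]\quad\text{and}\quad[m+2-r,\;m+2+r]\]
for some $r\geq\bk(\alpha)$. The firing condition gives $m+2-r\leq1$ and $m+r\geq0$. So both intersections contain the point of $\ell$ with value $0$ or $1$, which is the least point of $\ell$ by Lemma~\ref{lem:line}. Taking $\ell$ through $g(\mu)$, we find that $g(\mu)\in\mu+\alpha+Z_\bk$, and so $g(\mu+\alpha)\preceq g(\mu)$. Taking $\ell$ through $g(\mu+\alpha)$ gives the reverse inequality.

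By Proposition~\ref{prop:ghmp}(1), it remains to check that $g(\eta_\bk(\lambda))=\lambda$. For $\mu=\eta_\bk(\lambda)$ and $w=w_\lambda$, the reduction found in the first paragraph has degree $\lambda$. Now apply Lemma~\ref{lem:reduction}(2).
\end{proof}

\begin{remark}
The proof did not assume confluence. It shows that every maximal firing sequence from $\mu$ ends at $\eta_\bk(g(\mu))$. So the confluence of truncated firing, which in~\cite{GHMP} rests on an analysis of rank two, is explained by the irreducibility of a Schubert variety.
\end{remark}

\part{Components of Hitchin fibers}\label{part:two}

\section{Background on Higgs bundles}\label{sec:higgs}

From now on $k\geq1$ is an integer and $s\in\ft$ is a regular element. Let $f=(f_1,\dots,f_n)$ be homogeneous generators of $\CC[\fg]^G$, so that $\sum_j\deg f_j=N+n$. Recall that $x\in\fg$ is \emph{regular} if its centralizer has dimension $n$. We use the following results of Kostant~\cite{Kostant}. At a regular element $x$, the differential of $f$ is surjective with kernel $[\fg,x]$. The regular elements in a fiber of $f$ form one orbit, and their centralizers in the adjoint group are connected and commutative. Every element of $\ft+\sum_ie_{\alpha_i}$ is regular.

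\begin{definition}
Let $\cM$ be the moduli space of triples $(\cE,e,\varphi)$, where $(\cE,e)$ is a framed bundle and $\varphi$ is a section of $\ad\cE\otimes\cO(k\cdot\infty)$ such that $z^{-k}\varphi$ takes the value $s$ at $\infty$ in the frame $e$. Let $\cA$ be the affine space of tuples of polynomials
\[a_j(z)=f_j(s)z^{k\deg f_j}+\text{lower terms},\qquad j=1,\dots,n.\]
The \emph{Hitchin map} $h\colon\cM\to\cA$ sends a triple to $f(\varphi)$, and $\cM_a\coloneqq h^{-1}(a)$.
\end{definition}

The torus $T$ acts on $\cM_a$ by changing the frame, and the quotient stack is the usual Hitchin fiber. Since $T$ is connected and contained in $B^-$, the frame affects neither the set of irreducible components nor the types.

Near $\infty$ the centralizer of $\varphi$ is a torus. So an automorphism of a triple is generically semisimple. Its invariants are constant on $\PP^1$ and it is the identity at $\infty$, so it is trivial. Thus $\cM$ is an algebraic space, locally of finite type. Its deformation complex is $\ad\varphi\colon\ad\cE(-1)\to\ad\cE(k-1)$. The obstruction space is dual to the space of sections of $\ad\cE(-k-1)$ commuting with $\varphi$. Such a section is generically semisimple and has vanishing invariants, so it is zero. By Riemann--Roch, $\cM$ is smooth of dimension $k(2N+n)$. As $\dim\cA=k(N+n)$, we conclude that
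\begin{equation}\label{eq:lowerbound}
\text{every irreducible component of $\cM_a$ has dimension at least $kN$.}
\end{equation}

The triples with $\cE$ trivial form an open subset of $\cM$, namely the affine space $sz^k+\fg[z]_{<k}$. Here the subscript bounds the degree. Call a point of $\cM$ \emph{regular} if $\varphi$ is regular at every point of $\PP^1$. This too is an open condition.

\begin{lemma}\label{lem:smooth}
The map $h$ is smooth at every regular point $A\in sz^k+\fg[z]_{<k}$.
\end{lemma}
\begin{proof}
By Kostant's results we have an exact sequence of vector bundles
\[\fg\otimes\cO(-1)\xrightarrow{\ \ad A\ }\fg\otimes\cO(k-1)\xrightarrow{\ df_A\ }\bigoplus_j\cO(k\deg f_j-1)\longrightarrow0.\]
The kernel of $df_A$ is a quotient of $\fg\otimes\cO(-1)$, so its $H^1$ vanishes. Hence $df_A$ is surjective on global sections, and this map is the differential of $h$.
\end{proof}

For $a\in\cA$, consider the curve of pairs $(p,x)$ with $p\in\PP^1$ and $x\in\ft\otimes\cO(k)_p$ regular, such that $f(x)=a(p)$. It is an \'etale $W$-cover of an open subset of $\PP^1$. Let $C_a$ be its connected component through $(\infty,s)$. The \emph{monodromy group} $W_a$ is the stabilizer of $C_a$ in $W$.

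A point $(p,x)$ of this curve determines a diagonalization of $\varphi$ near $p$, that is, a reduction of $(\cE,\varphi)$ to $T$ on the formal disc at $p$. We can twist this $T$-bundle by $\nu\cdot p$, for $\nu\in P$, and obtain a new Higgs bundle with the same invariants. Doing this at $(\infty,s)$, and using $z^\nu$ to carry along the frame, we get automorphisms $\tau_\nu$ of $\cM$. They define an action of $P$ which preserves the map $h$ and the set of regular points.

\section{Split fibers and the Ehrhart-like polynomials}\label{sec:split}

In this section $a=f(\gamma)$, where $\gamma\in sz^k+\ft[z]_{<k}$. For each $\lambda\in P$ the fiber $\cM_a$ contains the point $x_\lambda\coloneqq(\cE_\lambda,e_\lambda,\gamma)$, which has type $\lambda$.

Let $x=(\cE,e,\varphi)\in\cM_a$. Over the open set where $\gamma$ is regular, the frames in which $\varphi$ equals $\gamma$ form a $T$-reduction of $\cE$ containing $e$. For each $w\in W$ this induces a $B_w$-reduction, which extends to all of $\PP^1$ because $G/B_w$ is proper. The field $\varphi$ takes values in the adjoint bundle of this reduction, and its image in $\ft$ is $\gamma$. Let $d_w(x)$ be the degree of the reduction, and set
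\[C_w(\nu)\coloneqq\{x\in\cM_a\colon d_w(x)=\nu\}.\]
Note that $C_w(\nu)=\tau_\nu C_w(0)$.

\begin{lemma}\label{lem:cells}
The set $C_w(0)$ is the affine space $\gamma+\fu_w[z]_{<k}$ of Higgs fields on the trivial bundle. A general point $A$ of it has $d_{ws_i}(A)=k\,w\alpha_i$.
\end{lemma}
\begin{proof}
If $d_w(x)=0$, then the framed $B_w$-bundle is trivial by Lemma~\ref{lem:reduction}(2), and so $x\in\gamma+\fu_w[z]_{<k}$. Conversely, any $A$ in this affine space can be written as $\Ad(u)\gamma$ with $u\in U_w(\CC(z))$. Its $B_{w'}$-reduction is $z\mapsto u(z)B_{w'}$, for every $w'\in W$. For $w'=w$ this is constant, so $d_w(A)=0$.

Now take $w'=ws_i$ and put $\beta\coloneqq w\alpha_i$. All root subgroups of $U_w$ other than $u_\beta$ lie in $B_{w'}$. Hence $uB_{w'}=u_\beta(r)B_{w'}$, where $r=-A_\beta/\beta^\vee(\gamma)$ and $A_\beta$ is the coefficient of $e_\beta$ in $A$. For general $A$ the rational function $r$ has degree $k$. If $v$ is a $B_{w'}$-highest vector of weight $\chi$, then $u_\beta(r)v$ is a nowhere vanishing polynomial of degree $-\<\beta,\chi\>$ in~$r$. It therefore spans a line bundle of degree $k\<\beta,\chi\>$ on the $z$-line. So $d_{w'}(A)=k\beta$.
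\end{proof}

\begin{prop}\label{prop:components}
For $\mu\in P$, the closure $X_\mu$ of $C_w(\mu-kw\rho)$ does not depend on $w$. The $X_\mu$ are distinct, have dimension $kN$, and are all the irreducible components of $\cM_a$. A general point of $X_\mu$ is regular, and $h$ is smooth at it.
\end{prop}
\begin{proof}
For fixed $w$, the sets $C_w(\nu)$ partition $\cM_a$ into countably many irreducible locally closed sets of dimension $kN$. Since $\CC$ is uncountable, their closures are exactly the irreducible components, each occurring once. By Lemma~\ref{lem:cells} and the action of~$P$, the sets $C_w(\nu)$ and $C_{ws_i}(\nu+kw\alpha_i)$ have the same closure. As $ws_i\rho=w\rho-w\alpha_i$, this shows that $X_\mu$ is independent of $w$. Finally, $C_1(0)$ contains the regular point $\gamma+\sum_ie_{\alpha_i}$. The last sentence follows from Lemma~\ref{lem:smooth} and the action of $P$.
\end{proof}

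The smoothness statement will be used in the following form.

\begin{lemma}\label{lem:unique}
Let $t\mapsto a_t$ be a morphism $\Aff^1\to\cA$ with $a_0$ split, and let $\cN\coloneqq\cM\times_\cA\Aff^1$. Each component $X_\mu$ of $\cM_{a_0}$ lies on exactly one irreducible component of $\cN$, and that component dominates $\Aff^1$.
\end{lemma}
\begin{proof}
The map $\cN\to\Aff^1$ is smooth at a general point of $X_\mu$.
\end{proof}

\begin{prop}\label{prop:fixed}
If $\lambda\in\mu+Z_k$, then $x_\lambda\in X_\mu$.
\end{prop}
\begin{proof}
First suppose that $\gamma$ is \emph{nodal}, meaning that $\prod_{\alpha\in\Phi^+}\alpha^\vee(\gamma)$ has $kN$ distinct zeros. Put $\nu\coloneqq\mu-k\rho$ and start from $x_\nu$. For each $\alpha\in\Phi^+$ and each zero $p$ of $\alpha^\vee(\gamma)$, trivialize the underlying $T$-bundle near $p$ and modify $\cE_\nu$ there by $u_\alpha(c_p/(z-p))$. The Higgs field acquires no pole, because
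\[\Ad\Big(u_\alpha\Big(\frac{-c_p}{z-p}\Big)\Big)\gamma=\gamma+c_p\,\frac{\alpha^\vee(\gamma)}{z-p}\,e_\alpha.\]
By~\eqref{eq:sl2} we may also take $c_p=\infty$, in which case the modification is by $(z-p)^{-\alpha}$. We obtain a morphism $(\PP^1)^{kN}\to\cM_a$. When all the $c_p$ are finite, the modifications lie in $U_1$ and do not change $d_1$. So the image is contained in the closure of $C_1(\nu)$, which is $X_\mu$. Taking each $c_p$ in $\{0,\infty\}$ gives the points $x_\lambda$ with $\lambda=\nu+\sum n_\alpha\alpha$ and $0\leq n_\alpha\leq k$. By~\eqref{eq:subsetsums}, these are all the points we want.

Now let $\gamma$ be arbitrary. The polynomial $\gamma'=sz^k+c$ is nodal for general $c\in\ft$. So $\gamma_t\coloneqq\gamma+t(\gamma'-\gamma)$ is nodal for all but finitely many $t$. Form $\cN$ as in Lemma~\ref{lem:unique} with $a_t=f(\gamma_t)$. As $t$ varies, the cells $C_1(\mu-k\rho)$ sweep out an affine space of dimension $kN+1$. Let $\cX_\mu$ be its closure in $\cN$. The $\cX_\mu$ are distinct irreducible components of~$\cN$.

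The fiber of $\cX_\mu$ over $t=0$ has pure dimension $kN$, so it is a union of components $X_{\mu'}$ of $\cM_{a_0}$. But $X_{\mu'}\subseteq\cX_{\mu'}$, so by Lemma~\ref{lem:unique} this fiber is just $X_\mu$. By the nodal case, $\cX_\mu$ contains $(\cE_\lambda,e_\lambda,\gamma_t)$ for general $t$. Being closed, it contains this point for $t=0$ too.
\end{proof}

We can now prove our first main result.

\begin{proof}[Proof of Theorem~\ref{thm:split}]
By Proposition~\ref{prop:components}, a general point of $X_\mu$ has a framed $B_w$-reduction of degree $\mu-kw\rho$ for every $w$. By Lemma~\ref{lem:reduction}(1) and~\eqref{eq:cones}, the generic type of $X_\mu$ belongs to $\mu+Z_k$. By Proposition~\ref{prop:fixed}, every element of $\mu+Z_k$ occurs as a type on $X_\mu$. So the generic type is the least element of $\mu+Z_k$, which is $s^{\tr}_k(\mu)$ by Theorem~\ref{thm:hecke}. This gives the first count. Since $\cE_{\lambda'}\cong\cE_\lambda$ exactly when $\lambda'\in W\lambda$, the second count follows from Proposition~\ref{prop:ghmp}(3).
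\end{proof}

\begin{example}
Let $\Phi=A_2$, so that $G=PGL_3$ and bundles are vector bundles of rank three up to twist. Using the values of $L^{\sym}_\lambda(k)$ tabulated in~\cite[\S13]{GHMP}, we find the following numbers of components in any split fiber.
\[
\begin{array}{c|c|c}
\lambda&\text{generic bundle}&\text{number of components}\\ \hline
0&\cO^3&3k^2+3k+1\\
\omega_1&\cO(1)\oplus\cO^2&3k^2+6k+3\\
\omega_2&\cO(1)^2\oplus\cO&3k^2+6k+3\\
\omega_1+\omega_2&\cO(1)\oplus\cO\oplus\cO(-1)&6k+6
\end{array}
\]
For $k=1$ and a spectral curve consisting of three general lines, the first row gives seven components, in agreement with~\cite{Izosimov}.
\end{example}

\section{How the other fibers degenerate}\label{sec:general}

Now let $a\in\cA$ be arbitrary. For $t\in\CC^\times$, let $\sigma_t$ be the automorphism of $\cM$ which pulls back along $z\mapsto z/t$ and multiplies $\varphi$ by $t^k$. It carries $\cM_a$ to $\cM_{a_t}$, where
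\[(a_t)_j(z)\coloneqq t^{k\deg f_j}a_j(z/t).\]
This formula makes sense at $t=0$, where it gives the split point $a_0=f(sz^k)$. Form $\cN$ as in Lemma~\ref{lem:unique}. From now on $X_\mu$ and $x_\lambda$ refer to $\gamma=sz^k$.

Over $\CC^\times$ the space $\cN$ is isomorphic to $\cM_a\times\CC^\times$. So the components of $\cN$ which dominate $\Aff^1$ are the closures $\cY$ of the sets $\{(\sigma_ty,t)\colon y\in Y,\ t\neq0\}$, one for each component $Y$ of $\cM_a$. Since $\sigma_t$ preserves types, $Y$ and $\cY$ have the same generic type. Define
\[\Lambda(Y)\coloneqq\{\mu\in P\colon X_\mu\subseteq\cY\}.\]

\begin{prop}\label{prop:limit}
The set $\Lambda(Y)$ is nonempty, and the generic type of $Y$ is the least element of $s^{\tr}_k(\Lambda(Y))$.
\end{prop}
\begin{proof}
Let $\lambda$ be the generic type of $Y$, and choose a point $y=(\cE_\lambda,e,\varphi)$ of $Y$ with $e\in e_\lambda B^-$. In the standard trivialization away from $0$, the Higgs field is a Laurent polynomial $\varphi=\sum_{j\leq k}\varphi_jz^j$. Rescaling $z$ fixes the point $z^{-\lambda}$ of $\Gr$, so
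\[\sigma_ty=\Big(\cE_\lambda,\;e,\;\sum_{j\leq k}t^{k-j}\varphi_jz^j\Big).\]
This has a limit $y_0$ as $t\to0$, and $y_0$ still has type $\lambda$.

In particular the fiber of $\cY$ over $0$ is nonempty. It has pure dimension $\dim Y$, which is at least $kN$ by~\eqref{eq:lowerbound}. So it is a union of components $X_\mu$. One of them contains $y_0$, and for that one $s^{\tr}_k(\mu)\preceq\lambda$ by Theorem~\ref{thm:split}. On the other hand, every point of $\cY$ has type $\succeq\lambda$, so $s^{\tr}_k(\mu)\succeq\lambda$ for all $\mu\in\Lambda(Y)$.
\end{proof}

It remains to identify the sets $\Lambda(Y)$. The computation of the stabilizer in the next proof is a form of Ng\^o's~\cite[\S4.10]{Ngo}.

\begin{prop}\label{prop:cosets}
The map $Y\mapsto\Lambda(Y)$ is a bijection from the set of irreducible components of $\cM_a$ to $P/\Lambda_a$.
\end{prop}
\begin{proof}
By Lemma~\ref{lem:unique} and Proposition~\ref{prop:limit}, the sets $\Lambda(Y)$ partition $P$ into nonempty parts. The maps $\tau_\nu$ and $\sigma_t$ commute up to the action of $T$, which preserves each component. Also $\tau_\nu X_\mu=X_{\mu+\nu}$. Hence $\Lambda(\tau_\nu Y)=\Lambda(Y)+\nu$. It follows that the $\Lambda(Y)$ are the cosets of the subgroup $\Lambda'\coloneqq\{\nu\colon\tau_\nu Y=Y\}$, which does not depend on $Y$. We must show that $\Lambda'=\Lambda_a$. For this we may forget the frames.

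Twisting by $\nu$ at a point of $C_a$ is an automorphism of the Hitchin fiber which depends algebraically on that point. Since $C_a$ is irreducible, the induced permutation of components does not depend on the point. For $w\in W_a$, the curve $C_a$ contains $(\infty,s)$ and $(\infty,w^{-1}s)$, and the corresponding automorphisms are $\tau_\nu$ and $\tau_{w\nu}$. Thus $\Lambda_a\subseteq\Lambda'$.

For the reverse inclusion, note that $\cY$ contains regular points by Proposition~\ref{prop:components}. So $Y$ contains a regular point $y$. Let $J$ be the sheaf of analytic automorphisms of~$y$. By Kostant's results, it is the sheaf of sections of a smooth commutative group scheme with connected fibers, and every regular $y'\in\cM_a$ is locally isomorphic to $y$. So $y'$ defines a class in $H^1(\PP^1,J)$.

The exponential map $\mathrm{Lie}\,J\to J$ is surjective. Away from finitely many points, its kernel $K$ is the local system with fiber $P$ and monodromy group $W_a$. So $H^2(\PP^1,K)$ is the group of coinvariants $P/\Lambda_a$, and the boundary map assigns to $y'$ a class $c(y')\in P/\Lambda_a$. This class is constant in connected families. The torsor of $\tau_\nu y$ has transition function $z^{\pm\nu}$ around $\infty$, so $c(\tau_\nu y)=\pm\nu$. If $\nu\in\Lambda'$, then $y$ and $\tau_\nu y$ both lie in the regular locus of $Y$, which is connected. Hence $\nu\in\Lambda_a$.
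\end{proof}

Propositions~\ref{prop:limit} and~\ref{prop:cosets} together prove Theorem~\ref{thm:general}. By Theorem~\ref{thm:hecke}, we may also say that the generic type on the component indexed by $\mu+\Lambda_a$ is the least element of $\mu+\Lambda_a+Z_k$.

\section{Semistable components}\label{sec:semistable}

A Higgs bundle is \emph{semistable} if, for every parabolic reduction whose adjoint bundle contains $\varphi$, each dominant character of the parabolic subgroup gives a line bundle of nonpositive degree. This is an open condition. The bundle $\cE_\lambda$ is rigid exactly when $|\<\lambda,\alpha^\vee\>|\leq1$ for all $\alpha$, that is, when $\lambda$ is zero or conjugate to a minuscule weight.

We keep the notation of \S\ref{sec:general}. Let $V_a\subseteq V$ be the span of $\Lambda_a$, so that $V_a^\perp$ is the fixed space of $W_a$. The pointwise stabilizer of a subspace in $W$ is generated by reflections. So $W_a$ lies in the Weyl group of $\Phi_a\coloneqq\Phi\cap V_a$, and $\Phi_a$ spans $V_a$. The root lattice of $\Phi_a$ is $Q_a\coloneqq Q\cap V_a$, and its weight lattice $P_a$ is the orthogonal projection of $P$. Note that $\Lambda_a$ is also generated by the $\nu-w\nu$ with $\nu\in P_a$ and $w\in W_a$, and that it has finite index in $Q_a$.

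Our strategy is to translate semistability into a condition on the real permutohedron, and then to pass to lattice points in two steps.

\begin{lemma}\label{lem:real}
Suppose that the component $Y$ of $\cM_a$ contains a semistable point, and let $\mu\in\Lambda(Y)$. Then $\mu+V_a$ meets $\Pi(k\rho)$.
\end{lemma}
\begin{proof}
Suppose not. Then there is a character $\chi$ of $T$, orthogonal to $V_a$, such that $\<\mu-v,\chi\>>0$ for all $v\in\Pi(k\rho)$. Choose $w$ so that $\chi$ is dominant for $B_w$. Let $W_\chi\supseteq W_a$ be the stabilizer of $\chi$, and let $R\supseteq B_w$ be the parabolic subgroup with Weyl group $W_\chi$.

Let $\gamma(z)=sz^k+\cdots$ be the $\ft$-valued solution of $f(\gamma)=a$ near $\infty$. Its image in $\ft/W_\chi$ is single-valued and integral over $\CC[z]$, hence polynomial. So the class of $t^k\gamma(z/t)$ in $\ft/W_\chi$ is polynomial in $(t,z)$. It lifts $a_t$, and at $t=0$ it is the class of $sz^k$.

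The natural map $G\times^R\mathrm{Lie}\,R\to\fg\times_{\ft/W}\ft/W_\chi$ is an isomorphism over the regular elements of $\fg$, since there it is finite and birational with smooth target. So our lift equips each regular point of $\cN$ with an $R$-reduction containing $\varphi$, and these reductions vary algebraically. The degree of the line bundle given by $\chi$ is therefore constant on the regular locus of $\cY$. At a general point of $X_\mu$ the $R$-reduction is induced by the $B_w$-reduction of \S\ref{sec:split}, so this degree is $\<\mu-kw\rho,\chi\>>0$. Thus a general point of $Y$ is not semistable, a contradiction.
\end{proof}

The first step towards lattice points is the integrality property of slices of permutohedra, which Hopkins and Postnikov found in their study of the symmetric Ehrhart-like polynomials.

\begin{lemma}[{\cite[Lemma~1.5]{HP}}]\label{lem:HP}
Let $\nu$ be a dominant weight and let $V'\subseteq V$ be spanned by roots. If a translate of $V'$ meets both $\Pi(\nu)$ and $Q+\nu$, then it meets $\Pi^Q(\nu)$.
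\end{lemma}

The second step deals with the finite group $Q_a/\Lambda_a$.

\begin{lemma}\label{lem:torsion}
Every class in $Q_a/\Lambda_a$ contains a sum of distinct positive roots of $\Phi_a$ (the empty sum is allowed).
\end{lemma}
\begin{proof}
For a character $\kappa$ of $Q_a$ put
\[\varepsilon(\kappa)\coloneqq\prod_{\alpha\in\Phi_a^+}\frac{1+\kappa(\alpha)}{2}.\]
The proportion of subsets of $\Phi_a^+$ whose sum lies in a given class $q$ is the average of $\overline{\kappa(q)}\,\varepsilon(\kappa)$ over the characters of $Q_a/\Lambda_a$. So it suffices to show that the sum of $|\varepsilon(\kappa)|$ over the nontrivial characters of $Q_a/\Lambda_a$ is less than $1$.

Call a character of $Q_a$ \emph{isolated} if the roots in its kernel span $V_a$. We claim that every character $\kappa$ of $Q_a/\Lambda_a$ is isolated. Extend $\kappa$ to $P_a/\Lambda_a$ and write it as $\exp(2\pi\mathrm{i}\<\cdot,v\>)$ with $v\in V_a$. For $w\in W_a$, the vector $wv-v$ lies in the coroot lattice of $\Phi_a$. So $w$ is the linear part of an element of the affine Weyl group which fixes $v$. Such an element is a product of affine reflections fixing $v$. Hence $w$ is a product of reflections in roots with $\kappa(\alpha)=1$. As $W_a$ fixes no nonzero vector of $V_a$, the claim follows.

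An isolated character restricts to an isolated character on each irreducible factor of $\Phi_a$, and $\varepsilon$ is multiplicative over the factors. At most one factor is exceptional, since $\Phi_a$ is conjugate to a parabolic subsystem of $\Phi$. So it is enough to show, for an irreducible root system, that the sum of $|\varepsilon(\kappa)|$ over the nontrivial isolated characters is zero in classical types and less than $1$ in exceptional types.

An isolated character corresponds to a vertex of an alcove. So a nontrivial one is conjugate to $\alpha\mapsto\exp(2\pi\mathrm{i}\,c_j(\alpha)/m)$, where $c_j(\alpha)$ is the coefficient of a fixed simple root in $\alpha$, and $m\geq2$ is its coefficient in the highest root. On positive roots $c_j$ takes all the values $1,\dots,m$. If $m$ is even, then some root has $\kappa(\alpha)=-1$, and $\varepsilon(\kappa)=0$. This covers the classical types. The remaining cases are as follows, where $r$ is the number of positive roots with $\kappa(\alpha)\neq1$.
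\[
\begin{array}{c|ccccccc}
\text{type}&G_2&F_4&E_6&E_7&E_8&E_8&E_8\\ \hline
m&3&3&3&3&3&3&5\\
\text{roots in }\ker\kappa&A_2&2A_2&3A_2&A_2+A_5&A_2+E_6&A_8&2A_4\\
r&3&18&27&45&81&84&100
\end{array}
\]
For $m=3$ we have $|\varepsilon(\kappa)|=2^{-r}$. In $G_2$ there are two such characters, namely the nontrivial ones which are trivial on the long roots, so the sum is $1/4$. In the other types there are fewer than $m^8$ characters of order $m$, so the sum is at most $3^8\,2^{-18}+5^8\cos(\pi/5)^{100}<1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rigid}]
Let $Y$ contain a semistable point, and let $\mu\in\Lambda(Y)$. Let $\omega$ be the zero or minuscule weight with $\mu\in Q+k\rho+\omega$. By Lemma~\ref{lem:real}, the affine space $\mu+V_a$ meets $\Pi(k\rho)\subseteq\Pi(k\rho+\omega)$. By Lemma~\ref{lem:HP}, the coset $\mu+Q_a$ meets $\Pi^Q(k\rho+\omega)$. The representation with highest weight $k\rho+\omega$ occurs in the tensor product of those with highest weights $k\rho$ and $\omega$, so $\Pi^Q(k\rho+\omega)\subseteq Z_k+W\omega$. As $Z_k=-Z_k$, some $\omega'\in W\omega$ lies in $\mu+Q_a+Z_k$.

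In~\eqref{eq:subsetsums} the coefficients $n_\alpha$ with $\alpha\in\Phi_a^+$ can be chosen independently of the others, and $k\geq1$. So Lemma~\ref{lem:torsion} gives $Q_a+Z_k=\Lambda_a+Z_k$. Therefore $\omega'\in\mu'+Z_k$ for some $\mu'\in\mu+\Lambda_a=\Lambda(Y)$. By Proposition~\ref{prop:fixed} we have $x_{\omega'}\in X_{\mu'}\subseteq\cY$. The underlying bundle of $x_{\omega'}$ is rigid, rigidity is an open condition, and $\cY$ is irreducible. So a general point of $\cY$, and hence a general point of $Y$, has a rigid underlying bundle.
\end{proof}

\begin{remark}
Our arguments need a point of $\PP^1$ at which $a$ is regular semisimple, so they say nothing about fibers such as the global nilpotent cone. It would be interesting to know whether some firing process describes the generic bundles on the components of those fibers.
\end{remark}

\begin{thebibliography}{GHMP19}

\bibitem[Bea77]{Beauville} A.~Beauville, \emph{Prym varieties and the Schottky problem}, Invent. Math. \textbf{41} (1977), 149--196.

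\bibitem[BLS91]{BLS} A.~Bj\"orner, L.~Lov\'asz, and P.~Shor, \emph{Chip-firing games on graphs}, European J. Combin. \textbf{12} (1991), 283--291.

\bibitem[Boi19]{BA} P.~Boixeda Alvarez, \emph{Fixed points and components of equivalued affine Springer fibers}, arXiv:1910.04780.

\bibitem[Bou02]{Bourbaki} N.~Bourbaki, \emph{Lie groups and Lie algebras, Chapters 4--6}, Springer, 2002.

\bibitem[Che17]{Chen} Z.~Chen, \emph{On the fundamental domain of affine Springer fibers}, Math. Z. \textbf{286} (2017).

\bibitem[CR19]{CR} P.~Crooks and M.~R\"oser, \emph{On the fibres of Mishchenko--Fomenko systems}, arXiv:1907.04429.

\bibitem[GHMP19]{GHMP} P.~Galashin, S.~Hopkins, T.~McConville, and A.~Postnikov, \emph{Root system chip-firing I: Interval-firing}, Math. Z. \textbf{292} (2019), 1337--1385; arXiv:1708.04850.

\bibitem[GKM04]{GKM} M.~Goresky, R.~Kottwitz, and R.~MacPherson, \emph{Homology of affine Springer fibers in the unramified case}, Duke Math. J. \textbf{121} (2004), 509--561.

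\bibitem[Hit87]{Hitchin} N.~Hitchin, \emph{Stable bundles and integrable systems}, Duke Math. J. \textbf{54} (1987), 91--114.

\bibitem[HMP17]{HMP} S.~Hopkins, T.~McConville, and J.~Propp, \emph{Sorting via chip-firing}, Electron. J. Combin. \textbf{24} (2017).

\bibitem[HP18]{HP} S.~Hopkins and A.~Postnikov, \emph{A positive formula for the Ehrhart-like polynomials from root system chip-firing}, arXiv:1803.08472.

\bibitem[Izo15]{Izosimov} A.~Izosimov, \emph{Matrix polynomials, generalized Jacobians, and graphical zonotopes}, arXiv:1506.05179.

\bibitem[KL88]{KL} D.~Kazhdan and G.~Lusztig, \emph{Fixed point varieties on affine flag manifolds}, Israel J. Math. \textbf{62} (1988), 129--168.

\bibitem[Kos63]{Kostant} B.~Kostant, \emph{Lie group representations on polynomial rings}, Amer. J. Math. \textbf{85} (1963), 327--404.

\bibitem[LV24]{LV} H.~Larson and S.~Vemulapalli, \emph{Brill--Noether theory of smooth curves in the plane and on Hirzebruch surfaces}, arXiv:2408.12678.

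\bibitem[MMP22]{MMP} M.~Mauri, L.~Migliorini, and R.~Pagaria, \emph{Combinatorial decomposition theorem for Hitchin systems via zonotopes}, arXiv:2209.00621.

\bibitem[MV07]{MV} I.~Mirkovi\'c and K.~Vilonen, \emph{Geometric Langlands duality and representations of algebraic groups over commutative rings}, Ann. of Math. \textbf{166} (2007), 95--143.

\bibitem[Ng\^o10]{Ngo} B.~C.~Ng\^o, \emph{Le lemme fondamental pour les alg\`ebres de Lie}, Publ. Math. IH\'ES \textbf{111} (2010), 1--169.

\bibitem[PS86]{PS} A.~Pressley and G.~Segal, \emph{Loop groups}, Oxford University Press, 1986.

\end{thebibliography}

\end{document}
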